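\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\aF}{\alpha^{F}}
\newcommand{\aL}{\alpha^{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{\large\bf Central Extensions of the Quasi-orthogonal Lie Algebras\\
from Graphs with Three Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to de Azc\'arraga, Herranz,
P\'erez Bueno and Santander, of the central extensions of the Cayley--Klein
algebras $so_{\om_1,\dots,\om_N}(N+1)$, for arbitrary $N$ and $\om_i$. When
the generators are regarded as the edges of a complete graph, the two-cocycle
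condition reduces to three identities. These split into independent systems,
one for each pair and one for each quadruple of indices, and each system is
solved in a few lines. The same calculation shows that all the listed
extensions exist and decides when two of them are equivalent.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple derivation of the second
cohomology groups of the orthogonal Cayley--Klein (CK), or quasi-orthogonal,
Lie algebras. This family of graded contractions of $so(N+1)$ contains the
algebras $so(p,q)$ together with the Euclidean, Poincar\'e, Galilei, Carroll
and Newton--Hooke ones \cite{BLL}. Their central extensions govern the
projective representations of the corresponding simply connected groups
\cite{Bar}, the mass of a Galilean particle being the best known example.

Several members of the family are covered by classical results. The
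semisimple ones fall under Whitehead's lemma, the inhomogeneous
pseudo-orthogonal and Galilei algebras were treated by Bargmann \cite{Bar},
and the cohomology of the most contracted one, the algebra of strictly
triangular matrices, is a case of Kostant's theorem \cite{Kos}. The whole
family was settled by de Azc\'arraga, Herranz, P\'erez Bueno and Santander
\cite[Theorem 4.1]{AHPS}. Their result is also reported in \cite{SH,HSrev},
and has unitary and quaternionic counterparts \cite{HPS,HSq}. We know of no
other proof covering all the orthogonal CK algebras.

The proof in \cite{AHPS} lists 16 Jacobi identities on four indices and 30 on
five. It reduces the 45 coefficients carried by five indices to 15 `primary'
ones, compares different sets of five indices to isolate the `basic' ones,
and then reconstructs the rest. The final check that the resulting
expressions satisfy all the Jacobi identities is described there as
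cumbersome, and is omitted.

Here we write the commutators in a form which does not depend on the order of
the indices. Three identities then replace the 46. We also group the unknowns
differently, by the indices which occur in them \emph{exactly once}. No
identity connects two groups, so there are no overlapping systems to
reconcile. Each group is solved by reversible steps, so no final check is
needed. The proof uses only the commutation relations and elementary linear
algebra.

Our grouping is the decomposition under the $\mathbb{Z}_2^{N}$ grading by
which the CK family was obtained in \cite{HMOS,HSgc}, and the uniform
expression for the structure constants is a special case of the product
formula in \cite{HSgc}. Splitting a cochain complex by a grading is a standard
device \cite{Fuks}; see \cite{vdK} for its use in finding central extensions
of Chevalley algebras. Our contribution is to observe that these two tools
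remove nearly all the computation from the present problem.

The plan is the following. Sec.~2 fixes the notation, and sec.~3 solves the
two-cocycle condition. The classification and the dimension of the second
cohomology group are read off in sec.~4. Sec.~5 compares the outcome with the
known low-dimensional cases, and sec.~6 comments on the scope of the argument.

\section{The CK algebras in terms of the complete graph}

Let $N\ge2$ and let $\om_1,\dots,\om_N$ be real numbers, any of which may
vanish. For $0\le a\le b\le N$ put
\begin{equation}
\om_{ab}:=\om_{a+1}\om_{a+2}\cdots\om_b ,\qquad \om_{aa}:=1 ,
\end{equation}
so that $\om_{ab}\om_{bc}=\om_{ac}$. The CK algebra
$\G=so_{\om_1,\dots,\om_N}(N+1)$ has the basis $\Om_{ab}$, $0\le a<b\le N$,
with
\begin{equation}\label{ck}
[\Om_{ab},\Om_{ac}]=\om_{ab}\Om_{bc},\qquad
[\Om_{ab},\Om_{bc}]=-\Om_{ac},\qquad
[\Om_{ac},\Om_{bc}]=\om_{bc}\Om_{ab}
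\end{equation}
for $a<b<c$. Generators with no common index commute. In terms of matrix
units, $\G$ is realised by $\Om_{ab}=e_{ba}-\om_{ab}e_{ab}$.

Set $\Om_{ba}:=-\Om_{ab}$, and think of $\Om_{ab}$ as an oriented edge of the
complete graph with vertices $0,\dots,N$. For $a<b$ and $k\ne a,b$ define
\begin{equation}\label{w}
w_{ab}(k)=w_{ba}(k):=
\begin{cases}
\om_{ka} & k<a,\\
1 & a<k<b,\\
\om_{bk} & b<k.
\end{cases}
\end{equation}
If $\om_i$ is written on the segment $[i-1,i]$, then $w_{ab}(k)$ is the
product of the constants met on the way from $k$ to the interval $[a,b]$. The
three relations (\ref{ck}) become the single rule
\begin{equation}\label{one}
[\Om_{kp},\Om_{kq}]=w_{pq}(k)\,\Om_{pq},
\end{equation}
valid for distinct $k,p,q$ \emph{in any order}.

\section{Solution of the two-cocycle condition}

A central extension of $\G$ by a generator $\Xi$ is obtained by adding
$\alpha(X,Y)\,\Xi$ to each commutator $[X,Y]$, where $\alpha$ is an
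antisymmetric bilinear form satisfying
\begin{equation}\label{coc}
\alpha([X,Y],Z)+\alpha([Y,Z],X)+\alpha([Z,X],Y)=0 .
\end{equation}
Write $\alpha_{pq,rs}:=\alpha(\Om_{pq},\Om_{rs})$. Two distinct edges either
share one vertex or are disjoint. An antisymmetric form is therefore freely
specified by the following data:
\begin{itemize}
\item for each \emph{pair} $a<b$, the function $f_{ab}(k):=\alpha_{ka,kb}$ of
the index $k\ne a,b$;
\item for each \emph{quadruple} $a<b<c<d$, the three numbers
$\alpha_{ab,cd}$, $\alpha_{ac,bd}$, $\alpha_{ad,bc}$.
\end{itemize}

Two extensions are equivalent when they are related by a change of generators
$\Om_{ab}\to\Om_{ab}+\mu_{ab}\Xi$ ($a<b$), and an extension is trivial when it
is equivalent to the one with $\alpha=0$. By (\ref{one}), such a change acts as
\begin{equation}\label{cob}
f_{ab}\ \longrightarrow\ f_{ab}-\mu_{ab}\,w_{ab}
\end{equation}
and leaves the data of the quadruples untouched.

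\subsection{Three Jacobi identities}

The left side of (\ref{coc}) is alternating, so it suffices to impose it once
for each set of three distinct edges. There are five graphs with three edges
and no isolated vertex. Two of them give no condition, as was also noted in
\cite{AHPS}: three disjoint edges commute, and in a triangle the commutator of
two edges is a multiple of the third, so that each term of (\ref{coc})
vanishes. For the other three we substitute (\ref{one}) in (\ref{coc}). In each
formula, different letters denote different indices.

\medskip\noindent
$\bullet$ A \emph{path} $\Om_{ka},\Om_{kl},\Om_{lb}$, with ends $a<b$, gives
\begin{equation}\label{P}
w_{kb}(l)\,f_{ab}(k)=w_{al}(k)\,f_{ab}(l).
\end{equation}
$\bullet$ A \emph{star} $\Om_{kp},\Om_{kq},\Om_{kr}$, with centre $k$, gives
\begin{equation}\label{S}
w_{pq}(k)\,\alpha_{pq,kr}+w_{qr}(k)\,\alpha_{qr,kp}
+w_{rp}(k)\,\alpha_{rp,kq}=0 .
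\end{equation}
$\bullet$ \emph{Two adjacent edges and a separate one},
$\Om_{kp},\Om_{kq},\Om_{rs}$, give
\begin{equation}\label{D}
w_{pq}(k)\,\alpha_{pq,rs}=0 .
\end{equation}

Each equation (\ref{P}) involves the data of a single pair, and each equation
(\ref{S}) or (\ref{D}) those of a single quadruple. We may thus treat one pair
or one quadruple at a time.

\subsection{The system of a pair}

Fix $a<b$ and write $f=f_{ab}$. Every multiple of $w_{ab}$ solves (\ref{P}),
since it is obtained from $\alpha=0$ by a change of generators (\ref{cob}).

Suppose first that there is an index $m$ with $a<m<b$, and let $j\ne a,b,m$.
In (\ref{P}) take $(k,l)=(j,m)$ if $j<m$, and $(k,l)=(m,j)$ if $j>m$. In both
cases (\ref{w}) gives
\[
f(j)=w_{ab}(j)\,f(m).
\]
Since $w_{ab}(m)=1$, this says that $f$ is a multiple of $w_{ab}$.

Suppose now that $b=a+1$. For two further indices $i<j$, equation (\ref{P})
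with $(k,l)=(i,j)$ reads
\begin{equation}\label{three}
\begin{aligned}
f(i)&=\om_{ij}\,f(j) &\qquad&\text{if } i<j<a,\\
\om_{ij}\,f(i)&=f(j) &&\text{if } b<i<j,\\
\om_{bj}\,f(i)&=\om_{ia}\,f(j) &&\text{if } i<a<b<j .
\end{aligned}
\end{equation}
The choice $(k,l)=(j,i)$ repeats the first two lines and multiplies the third
by $\om_b$, so it adds nothing. The first two lines hold exactly when
\begin{equation}\label{FL}
f(i)=\om_{i,a-1}\,\aF_{a,a+1}\quad(i<a),\qquad
f(j)=\om_{a+2,j}\,\aL_{a,a+1}\quad(j>a+1),
\end{equation}
where $\aF_{a,a+1}:=f(a-1)$ and $\aL_{a,a+1}:=f(a+2)$. The first coefficient
is absent if $a=0$, and the second if $a=N-1$; in these cases the third line
of (\ref{three}) does not occur. Otherwise it becomes
\[
\om_{i,a-1}\,\om_{a+2,j}\,
\bigl(\om_{a+2}\,\aF_{a,a+1}-\om_a\,\aL_{a,a+1}\bigr)=0 ,
\]
and the factor in front equals $1$ for $i=a-1$, $j=a+2$. We have proved

\begin{proposition}\label{pair}
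If $b>a+1$, the solutions $f_{ab}$ of (\ref{P}) are the multiples of $w_{ab}$.
If $b=a+1$, they are the functions (\ref{FL}), subject only to
\begin{equation}\label{II}
\om_{a+2}\,\aF_{a,a+1}=\om_a\,\aL_{a,a+1}\qquad\text{when } 1\le a\le N-2 .
\end{equation}
\end{proposition}

\subsection{The system of a quadruple}

Fix $a<b<c<d$ and write $x=\alpha_{ab,cd}$, $y=\alpha_{ac,bd}$,
$z=\alpha_{ad,bc}$. The four stars on these vertices give
\begin{equation}
\begin{aligned}
&\text{centre } b: & y-z+\om_{bc}x&=0, &\qquad
&\text{centre } a: & \om_{ab}\,(y-z-\om_{bc}x)&=0,\\
&\text{centre } c: & y+z+\om_{bc}x&=0, &
&\text{centre } d: & \om_{cd}\,(y+z-\om_{bc}x)&=0 .
\end{aligned}
\end{equation}
These equations are equivalent to
\begin{equation}\label{xyz}
z=0,\qquad y=-\om_{bc}\,x,\qquad \om_{ac}\,x=\om_{bd}\,x=0 .
\end{equation}
As $z=0$, what remains of (\ref{D}) is that, for every $k\ne a,b,c,d$,
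\begin{equation}\label{rest}
w_{ab}(k)\,x=w_{cd}(k)\,x=0,\qquad w_{ac}(k)\,y=w_{bd}(k)\,y=0 .
\end{equation}
If some $k$ lies between $a$ and $b$, or between $c$ and $d$, then one of the
coefficients of $x$ is $1$, and $x=y=z=0$ is the only solution. Otherwise
$a=b-1$ and $c=d-1$, and there are three possible positions for $k$.
\begin{itemize}
\item For $k<a$, all four coefficients in (\ref{rest}) contain the factor
$\om_a$, and $w_{ab}(a-1)=\om_a$. Since $y$ is a multiple of $x$, these
equations amount to $\om_a x=0$.
\item For $k>d$, they amount in the same way to $\om_{d+1}x=0$.
\item The position $b<k<c$ occurs only if $c>b+1$. The equations for $x$ are
then $\om_{bk}x=\om_{kc}x=0$, and amount to $\om_{b+1}x=\om_c x=0$. They imply
$\om_{bc}x=0$. Hence $y=0$, and the equations for $y$ as well as the last two
conditions in (\ref{xyz}) hold automatically.
\end{itemize}
The first position does not occur if $a=0$, nor the second if $d=N$. We allow
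for this by the convention
\[
\om_0=\om_{N+1}:=0 .
\]
Renaming $b,d,x$ as $i,j,\beta_{ij}$, we have proved

\begin{proposition}\label{quad}
The system (\ref{S}), (\ref{D}) of a quadruple has only the zero solution
unless the quadruple is $(i-1,i,j-1,j)$ with $j\ge i+2$. In that case its
solutions are
\[
x=\beta_{ij},\qquad
y=\begin{cases}-\om_{i+1}\beta_{ij}& j=i+2,\\ 0& j>i+2,\end{cases}
\qquad z=0,
\]
where $\beta_{ij}$ is subject only to
\begin{equation}\label{III}
\om\,\beta_{ij}=0\quad\text{for}\quad
\om=\begin{cases}
\om_{i-1},\ \om_i\om_{i+1},\ \om_{i+1}\om_{i+2},\ \om_{i+3} & j=i+2,\\
\om_{i-1},\ \om_{i+1},\ \om_{j-1},\ \om_{j+1} & j>i+2 .
\end{cases}
\end{equation}
\end{proposition}

\section{The second cohomology groups}

\subsection{The classification of the extensions}

Propositions \ref{pair} and \ref{quad} together describe all two-cocycles on
$\G$. It remains to apply (\ref{cob}), which acts on each pair separately. For
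$b>a+1$ it removes $f_{ab}$ altogether; these are the coefficients called
type~I in \cite{AHPS}. For $b=a+1$ we have $w_{ab}(a-1)=\om_a$ and
$w_{ab}(a+2)=\om_{a+2}$, so its effect is
\begin{equation}\label{shift}
(\aF_{a,a+1},\,\aL_{a,a+1})\ \longrightarrow\
(\aF_{a,a+1},\,\aL_{a,a+1})-\mu_{a,a+1}\,(\om_a,\,\om_{a+2}),
\end{equation}
with the first component omitted for $a=0$ and the second for $a=N-1$. When
both components are present, (\ref{II}) says that the two vectors on the right
of (\ref{shift}) are linearly dependent. Thus the two coefficients can be
removed together if $(\om_a,\om_{a+2})\ne(0,0)$, and cannot be changed at all
otherwise. Writing out the commutators, we obtain the theorem of \cite{AHPS},
with existence and equivalence made explicit.

\begin{theorem}\label{main}
Every central extension of $so_{\om_1,\dots,\om_N}(N+1)$ by one generator
$\Xi$ is equivalent to one with the commutators
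\begin{equation}\label{ext}
\begin{aligned}
{}[\Om_{ab},\Om_{bc}]&=-\Om_{ac},\\
[\Om_{ab},\Om_{a,b+1}]&=\om_{ab}\,\Om_{b,b+1}+\om_{a,b-1}\,\aF_{b,b+1}\,\Xi,\\
[\Om_{ab},\Om_{ac}]&=\om_{ab}\,\Om_{bc} &&(c>b+1),\\
[\Om_{ac},\Om_{a+1,c}]&=\om_{a+1,c}\,\Om_{a,a+1}
   +\om_{a+2,c}\,\aL_{a,a+1}\,\Xi,\\
[\Om_{ac},\Om_{bc}]&=\om_{bc}\,\Om_{ab} &&(b>a+1),\\
[\Om_{i-1,i},\Om_{j-1,j}]&=\beta_{ij}\,\Xi &&(j\ge i+2),\\
[\Om_{i-1,i+1},\Om_{i,i+2}]&=-\om_{i+1}\,\beta_{i,i+2}\,\Xi ,
\end{aligned}
\end{equation}
where each generator is written with increasing indices and all other
independent commutators vanish. These relations define a Lie algebra if and
only if the type II coefficients $\aF,\aL$ satisfy (\ref{II}) and the type III
coefficients $\beta$ satisfy (\ref{III}). Two such extensions are equivalent if
and only if their type III coefficients agree and their type II coefficients
are related by (\ref{shift}). In particular:
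\begin{itemize}
\item The coefficient $\aL_{01}$ is arbitrary. A non-zero value is non-trivial
if $\om_2=0$, and can be removed otherwise.
\item The coefficient $\aF_{N-1,N}$ is arbitrary. A non-zero value is
non-trivial if $\om_{N-1}=0$, and can be removed otherwise.
\item For $1\le a\le N-2$, the coefficients $\aF_{a,a+1}$, $\aL_{a,a+1}$ give
two independent non-trivial extensions if $\om_a=\om_{a+2}=0$, and can be
removed simultaneously otherwise.
\item An extension with some $\beta_{ij}\ne0$ is never trivial.
\end{itemize}
\end{theorem}

\subsection{The dimension formula}

Let $\delta_i=1$ if $\om_i=0$ and $\delta_i=0$ otherwise, so that
$\delta_0=\delta_{N+1}=1$. Adding the independent contributions in
Theorem~\ref{main}, we find
\begin{equation}\label{dim}
\begin{aligned}
\dim H^2(\G,\R)={}&\delta_2+\delta_{N-1}
+2\sum_{a=1}^{N-2}\delta_a\delta_{a+2}\\
&+\sum_{i=1}^{N-2}\delta_{i-1}\delta_{i+3}
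\bigl[\delta_{i+1}+(1-\delta_{i+1})\,\delta_i\delta_{i+2}\bigr]\\
&+\sum_{i=1}^{N-3}\sum_{j=i+3}^{N}
\delta_{i-1}\delta_{i+1}\delta_{j-1}\delta_{j+1}.
\end{aligned}
\end{equation}
The first line counts type II and the other two count type III.

In the closed formula printed in sec.~4.2 of the arXiv version of \cite{AHPS},
every subscript in the type III sums is larger by one. This is a misprint which
does not affect the theorem there. For $(\om_1,\om_2,\om_3)=(1,0,1)$ the printed
formula gives $2$, whereas both (\ref{dim}) and sec.~5.2 of that paper give $3$.

\section{Examples: the cases $N=2,3,4$}

For $N=2$ the only graph is a triangle, so there are no conditions. The pairs
$01$ and $12$ give $\dim H^2=\delta_1+\delta_2$.

For $N=3$ the pairs $01$, $12$, $23$ and the single quadruple $0123$ give
\[
\dim H^2=3\delta_2+3\delta_1\delta_3-\delta_1\delta_2\delta_3 .
\]
This equals $3$ for the $(2+1)$ Galilei $(0,0,1)$, Newton--Hooke $(\pm1,0,1)$
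and Carroll $(0,1,0)$ algebras, and $5$ when all the constants vanish.

For $N=4$ the quadruples $0123$, $0134$, $1234$ carry $\beta_{13}$,
$\beta_{14}$, $\beta_{24}$. The other two, $0124$ and $0234$, contribute
nothing, because of the intermediate indices $k=3$ and $k=1$. Up to the
reflection $\om_i\leftrightarrow\om_{5-i}$, all possibilities are listed in
Table~I, which agrees with Table~II of \cite{AHPS}. The $(3+1)$ Galilei algebra
$(0,0,1,1)$ is in the second row, and $\aL_{01}$ is its mass.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|}
\hline
Indices with $\om_i=0$ & Type II & Type III & $\dim H^2$\\
\hline
$\emptyset$, $\{1\}$, $\{1,4\}$ & none & none & 0\\
$\{2\}$, $\{1,2\}$ & $\aL_{01}$ & none & 1\\
$\{2,3\}$ & $\aL_{01},\aF_{34}$ & $\beta_{14}$ & 3\\
$\{1,3\}$ & $\aF_{12},\aL_{12},\aF_{34}$ & $\beta_{24}$ & 4\\
$\{1,2,4\}$ & $\aL_{01},\aF_{23},\aL_{23}$ & $\beta_{13},\beta_{24}$ & 5\\
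$\{1,2,3\}$ & $\aL_{01},\aF_{12},\aL_{12},\aF_{34}$
   & $\beta_{14},\beta_{24}$ & 6\\
$\{1,2,3,4\}$ & all six & all three & 9\\
\hline
\end{tabular}

\smallskip
{\bf Table I.} The non-trivial extension coefficients for $N=4$.
\end{center}

\section{Concluding remarks}

The three types of coefficients found in \cite{AHPS} correspond to
non-consecutive pairs, consecutive pairs and quadruples of indices. This
accounts for their different behaviour. A pair labels a generator, whose
redefinition may absorb the extension. A quadruple labels none, so its
extensions can never be absorbed.

We have divided only by $2$ and, when using (\ref{shift}), by non-zero
constants $\om_i$. Theorem~\ref{main} therefore holds over any field of
characteristic other than two. Moreover, the derivation of
(\ref{P})--(\ref{D}) did not use the particular values (\ref{w}). The reduction
to pairs and quadruples thus applies to all the graded contractions of
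$so(N+1)$ in \cite{HSgc}, although we have solved the resulting systems only for
the CK family.

\begin{thebibliography}{99}

\bibitem{BLL} H. Bacry and J.-M. L\'evy-Leblond, \emph{Possible kinematics},
J. Math. Phys. {\bf 9} (1968) 1605.

\bibitem{Bar} V. Bargmann, \emph{On unitary ray representations of continuous
groups}, Ann. Math. {\bf 59} (1954) 1.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. Math. {\bf 74} (1961) 329.

\bibitem{AHPS} J. A. de Azc\'arraga, F. J. Herranz, J. C. P\'erez Bueno and
M. Santander, \emph{Central extensions of the quasi-orthogonal Lie algebras},
J. Phys. A {\bf 31} (1998) 1373; arXiv:q-alg/9612021.

\bibitem{SH} M. Santander and F. J. Herranz, \emph{Geometries of orthogonal
groups and their contractions: a unified classical deformation viewpoint},
arXiv:hep-th/9610184.

\bibitem{HSrev} F. J. Herranz and M. Santander, \emph{The families of
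orthogonal, unitary and quaternionic unitary Cayley--Klein algebras and their
central extensions}, arXiv:math-ph/9907021.

\bibitem{HPS} F. J. Herranz, J. C. P\'erez Bueno and M. Santander,
\emph{Central extensions of the families of quasi-unitary Lie algebras},
arXiv:physics/9801008.

\bibitem{HSq} F. J. Herranz and M. Santander, \emph{The family of quaternionic
quasi-unitary Lie algebras and their central extensions},
arXiv:math-ph/9811010.

\bibitem{HMOS} F. J. Herranz, M. de Montigny, M. A. del Olmo and M. Santander,
\emph{Cayley--Klein algebras as graded contractions of $so(N+1)$},
J. Phys. A {\bf 27} (1994) 2515.

\bibitem{HSgc} F. J. Herranz and M. Santander, \emph{The general solution of
the real $\mathbb{Z}_2^{\otimes N}$ graded contractions of $so(N+1)$},
arXiv:hep-th/9601032.

\bibitem{Fuks} D. B. Fuks, \emph{Cohomology of Infinite-Dimensional Lie
Algebras}, Consultants Bureau, New York, 1986.

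\bibitem{vdK} W. van der Kallen, \emph{Infinitesimally Central Extensions of
Chevalley Groups}, Lecture Notes in Mathematics 356, Springer, Berlin, 1973.

\end{thebibliography}

\end{document}
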